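\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\F}{\mathcal F}
\newcommand{\Fe}{\mathcal F_\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\us}{\underline s}
\newcommand{\os}{\overline s}

\begin{document}

\title[The optimal gap]{Irregular double-phase evolution problem: the optimal gap for global gradient regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the homogeneous Dirichlet problem for
\[
u_t-\dv\left(a(z)|\nabla u|^{p(z)-2}\nabla u+b(z)|\nabla u|^{q(z)-2}\nabla u\right)=f(z),\qquad z=(x,t)\in Q_T=\Omega\times(0,T),
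\]
with $\Omega\subset\mathbb R^N$. The exponents $p,q>1$ are Lipschitz in $x$. The coefficients are bounded and nonnegative, $a+b\ge\alpha>0$, and $\nabla a,\nabla b\in L^d(Q_T)$ with $d>N+2$. No regularity in $t$ is assumed. Let $u(\cdot,0)\in W^{1,r}_0(\Omega)$, $\frac{2N}{N+2}<r\le\infty$, let $f$ belong to the matching Lebesgue space, and let
\[
|p-q|\le \min\Big\{1,\frac rN\Big\}\Big(1-\frac{N+2}{d}\Big)-\frac{\min\{p,q\}-2}{d},
\]
with strict inequality if $r=N$. We prove that there is exactly one solution of finite energy, and that
\begin{itemize}
\item $\nabla u\in L^\infty(0,T;L^r(\Omega))$;
\item $|\nabla u|^{\min\{p,q\}+r-2+2r/N}\in L^1(Q_T)$ if $r<\infty$;
\item the solution has global second-order regularity.
\end{itemize}
Two examples show that the bound on $|p-q|$ is optimal. The earlier results on this problem require $|p-q|<\frac2{N+2}$.
\end{abstract}

\maketitle

\section{Introduction}

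This paper concerns the problem
\begin{equation}\label{main}
\begin{split}
&u_t-\dv\left(\F(z,\nabla u)\nabla u\right)=f\quad\text{in }Q_T=\Omega\times(0,T),\qquad \F(z,\xi)=a(z)|\xi|^{p(z)-2}+b(z)|\xi|^{q(z)-2},\\
&u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega .
\end{split}
\end{equation}
Here $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain of class $C^{2+\beta}$, $\beta\in(0,1)$, and $\nabla$ is the gradient in $x$. Write
\[
\us=\min\{p,q\},\qquad \os=\max\{p,q\},\qquad g=|p-q|,
\]
and let $s_0$ be the essential infimum of $\us$ and $s_1$ the essential supremum of $\os$. The functions $p,q,a,b$ are measurable, and throughout the paper
\begin{gather}
1<s_0\le s_1<\infty,\qquad |\nabla p|+|\nabla q|\le L,\label{exp}\\
a,b\ge0,\qquad 0<\alpha\le a+b\le\alpha^{-1},\qquad h:=|\nabla a|+|\nabla b|\in L^d(Q_T),\quad N+2<d\le\infty.\label{coef}
\end{gather}
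We address two questions.
\begin{itemize}
\item \textit{How large may the gap $|p-q|$ be if the integrability of $\nabla u_0$ is to persist in time?}
\item \textit{Which $r$ are admissible for a given integrability of $f$, and how much does the gradient gain?}
\end{itemize}
The closest earlier results fall into three groups.

\textbf{(a) Global estimates with Sobolev coefficients.} Arora and Shmarev \cite{AS1} study \eqref{main} with $u_0\in W_0^{1,r}(\Omega)$, $r\ge\max\{2,s_1\}$, and $f\in L^\sigma(Q_T)$, $\sigma>2$. They assume that $p,q>\frac{2N}{N+2}$ are Lipschitz in $(x,t)$, and that
\begin{equation}\label{AS}
|p-q|<\frac2{N+2},\qquad \nabla a,\nabla b,a_t,b_t\in L^d(Q_T),\quad d>2+\frac{N+2}2(s_1+r).
\end{equation}
Their conclusions are $\nabla u\in L^\infty(0,T;L^r(\Omega))$, second-order regularity, and $|\nabla u|^{\us+r-2+s}\in L^1(Q_T)$ for $s<\frac4{N+2}$. (We quote the last exponent as it is restated in \cite{AS2}; the $-2$ is missing in the preprint version of \cite{AS1}.) Small $r$ and $\sigma=2$ are left open there. In the sequel \cite{AS2} they propagate the integrability of $\F|\nabla u|^{2+\varsigma}$, $\varsigma\ge0$, for $s_0>\frac{2(N+1)}{N+2}$. The gap in \cite{AS2} is again below $\frac2{N+2}$, and $d$ grows with $\varsigma$. For the $p$-Laplace equation with $f\in L^2$, global second-order estimates are due to Cianchi and Maz'ya \cite{CM}.

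\textbf{(b) Local Lipschitz bounds.} For general fields of $(p,q)$-growth whose $x$-derivative is controlled by a function in $L^d(Q_T)$, De Filippis \cite{DF} constructs a solution with locally bounded gradient when $q-p<\frac2{N+2}-\frac pd$. Sen and Siltakoski \cite{SS} reach $q\le p+1$ for continuous bounded solutions of the double-phase equation with constant exponents. Their coefficient is Lipschitz in $x$, and continuous and almost monotone in $t$.

\textbf{(c) H\"older coefficients.} Local higher integrability of the gradient was proved by Kim, Kinnunen and Moring \cite{KKM}. The admissible gap widens when more is known about the solution itself, see Kim and Oh \cite{KO} and Oh \cite{Oh1}. For coefficients depending only on $t$, Oh \cite{Oh2} obtains gradient regularity with no gap condition.

We determine the optimal gap in the class \eqref{exp}, \eqref{coef}. For $r>N$ it is $1-\frac{N+\us}{d}$. In particular, one fixed $d$ serves for all large $r$, including $r=\infty$, and Lipschitz coefficients allow $|p-q|\le1$ in every dimension. We also treat small $r$ and $\sigma=2$, obtain the optimal exponent of higher integrability, and prove uniqueness in the natural energy class. Equality in the gap condition at the single value $r=N$ remains undecided.

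Several tools are borrowed. The regularization and the use of the $r$-Laplacian as a multiplier follow \cite{AS1}, and the multiplier in Subsection \ref{ss:time} is that of \cite{AS2}. Widening the gap by interpolation against a bound on $u$ is a known elliptic device \cite{CKP,CoM}. Lemma \ref{l:class} uses doubling of variables \cite{IL}, which was applied to double-phase equations in \cite{SS}. The uniqueness proof uses truncation and mollification in space only, as in \cite{BGS}. Elliptic counterexamples to regularity can be found in \cite{ELM}; ours are of a different kind.

\section{Main results}

\subsection{The class of solutions and the critical exponents}

\begin{definition}
A weak solution of \eqref{main} is a function $u\in C([0,T];L^2(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega))$ such that $\F(z,\nabla u)|\nabla u|^2\in L^1(Q_T)$, $u(\cdot,0)=u_0$, and the equation holds in $\mathcal D'(Q_T)$.
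\end{definition}

By $W_0^{1,\infty}(\Omega)$ we mean the Lipschitz functions that vanish on $\partial\Omega$. Put $\ell=\max\{2,s_1\}$ and
\[
\vartheta=\min\Big\{1,\frac rN\Big\},\qquad \Gamma_\lambda(z)=\lambda\Big(1-\frac{N+2}d\Big)-\frac{\us(z)-2}d,\qquad \sigma_*(r)=\frac{(N+2)r+N(s_0-2)}{r+N(s_0-1)} .
\]
For $r>1$ the function $\sigma_*$ is increasing, $1<\sigma_*<N+2$, $\sigma_*(s_0)=2$ and $\sigma_*(N)=1+N/s_0$. Note that $\Gamma_\lambda\le\lambda$ when $\lambda\ge\frac2{N+2}$. The assumptions on the data are
\begin{equation}\label{data}
u_0\in W^{1,r}_0(\Omega),\quad \frac{2N}{N+2}<r\le\infty,\qquad f\in L^\sigma(Q_T),\quad
\begin{cases}\sigma=\max\{2,\sigma_*(r)\}&\text{if }r<\infty,\\ N+2<\sigma<\infty&\text{if }r=\infty,\end{cases}
\end{equation}
and the gap condition is
\begin{equation}\label{gap}
|p(z)-q(z)|\le\Gamma_\vartheta(z)\quad\text{a.e. in }Q_T .
\end{equation}
We call \eqref{gap} \emph{strict} if $\esssup(g-\Gamma_\vartheta)<0$.

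\subsection{Statements}

\begin{theorem}\label{t1}
Assume \eqref{exp}, \eqref{coef}, \eqref{data} and \eqref{gap}, the last being strict if $r=N$. Then \eqref{main} has a unique weak solution, and
\[
\esssup_{(0,T)}\|\nabla u(t)\|_{r,\Omega}\le C,\qquad \int_{Q_T}|\nabla u|^{\us(z)+r-2+\frac{2r}N}\,dz\le C\quad(\text{if }r<\infty).
\]
If \eqref{gap} is strict, $C$ depends only on $\Omega$, $T$, the constants in the hypotheses, $\esssup(g-\Gamma_\vartheta)$, and the norms $\|h\|_d$, $\|f\|_\sigma$, $\|\nabla u_0\|_r$. Otherwise it may also depend on the moduli of integrability of $h^d$ (if $d<\infty$) and of $|f|^\sigma$ and $|u_0|^{Nr/(N-r)}$ (if $r<N$).
\end{theorem}

\begin{theorem}\label{t2}
Let the hypotheses of Theorem \ref{t1} hold with $r<\infty$, and put $\psi(\tau)=\tau^{r-2}\min\{1,\tau\}^{(\ell-r)_+}$. Then
\[
\mathcal V:=\Big(a|\nabla u|^{\frac{p-2}2}+b|\nabla u|^{\frac{q-2}2}\Big)\psi(|\nabla u|)^{\frac12}\,\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N .
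\]
In particular, for $r\ge\ell$ the function $|\mathcal V|=a|\nabla u|^{\frac{p+r-2}2}+b|\nabla u|^{\frac{q+r-2}2}$ belongs to $L^2(0,T;W^{1,2}(\Omega))$. If $r\ge\ell$ and, in addition,
\begin{equation}\label{time}
h_1:=|a_t|+|b_t|\in L^d(Q_T),\qquad p_t,q_t\in L^\infty(Q_T),
\end{equation}
then $u_t\in L^2(Q_T)$ and $\F(z,\nabla u)|\nabla u|^2\in L^\infty(0,T;L^1(\Omega))$.
\end{theorem}

The flux estimates of \cite{AS2} extend to the same range.

\begin{theorem}\label{t3}
Let $\varsigma\ge0$ and $s_0>\frac{2N}{N+1}$. Assume \eqref{time} and the hypotheses of Theorem \ref{t1} with $r=s_0+\varsigma$ and \eqref{gap} strict. Suppose that $u_0$ is the limit in $W^{1,s_0+\varsigma}_0(\Omega)$ of functions $u_{0n}\in C_c^\infty(\Omega)$ for which $\int_\Omega\F((x,0),\nabla u_{0n})|\nabla u_{0n}|^{2+\varsigma}dx$ is bounded. Then $u_t\in L^2(Q_T)$ and
\begin{gather*}
\F(z,\nabla u)|\nabla u|^{2+\varsigma}\in L^\infty(0,T;L^1(\Omega)),\qquad |\nabla u|^{2(\us-1)+\varsigma+\frac{2(\us+\varsigma)}N}\in L^1(Q_T),\\
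|\nabla u|^{\frac\varsigma2}\F(z,\nabla u)\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N .
\end{gather*}
\end{theorem}

Condition \eqref{gap} cannot be relaxed.

\begin{theorem}\label{t4}
Let $a\equiv1$, let $1<p<q$ be constants, $N+2<d\le\infty$, $\frac{2N}{N+2}<r\le\infty$, and $q-p>\Gamma_\vartheta$.
\begin{enumerate}
\item[(i)] Let $r>N$ and let $\Omega$ be the unit ball. There exist a bounded $b\ge0$ with $\nabla b\in L^d(Q_T)$, data $f\in L^\infty(Q_T)$, $u_0\in W^{1,\infty}_0(\Omega)$, and a weak solution such that $\|\nabla u(t)\|_{r,\Omega}\to\infty$ as $t\to T$.
\item[(ii)] Let $r\le N$ and $2r>N(2-p)$; the latter always holds if $p\ge\frac{2N}{N+2}$. For every $\delta>0$ there exist a smooth $b>0$ and $u_0\in C_c^\infty(\Omega)$ such that the solution with $f=0$ satisfies
\[
\esssup_{(0,T)}\|\nabla u(t)\|_{r,\Omega}\ge\delta^{-1},\qquad\text{although}\qquad \|b\|_\infty+\|\nabla b\|_{d}+\|\nabla u_0\|_{r}\le\delta .
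\]
If $p\ge2$ and $q-p>\frac rN\big(1-\frac{N+1}d\big)$, one can also arrange $\|b_t\|_d\le\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The gap in \cite{DF} is $\Gamma_{2/(N+2)}$, and the hypotheses of \cite{AS2} also imply $g<\Gamma_{2/(N+2)}$. Our $\vartheta$ always exceeds $\frac2{N+2}$. Likewise, the gain $\frac{2r}N$ exceeds the gain $\frac4{N+2}$ of \cite{AS1}.

Under \eqref{AS} one has $\Gamma_\vartheta>\vartheta-\frac2{N+2}$, and the restriction on $r$ in \cite{AS1} reads $\sigma\ge\sigma_*(r)$. So our theorems cover the hypotheses of \cite{AS1} whenever $r\ge\frac{4N}{N+2}$. For smaller $r$ they do not, and an estimate by the norms of the data is in fact impossible in part of that range. Indeed, $N=10$, $p=2$, $q=r=2.15$, $d=28$ satisfy both \eqref{AS} and the last condition of Theorem \ref{t4}(ii). We do not determine the optimal gap in the smaller class \eqref{time}.
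\end{remark}

\begin{remark}
The exponents $\sigma_*(r)$ and $\mu_*=p+r-2+\frac{2r}N$ are optimal already for the $p$-Laplace equation with $2\le p\le r<\infty$. Fix $0\ne U\in C_c^\infty(\mathbb R^{N+1})$, $M>0$ and $(x_0,t_0)\in Q_T$. Put $\Lambda=M\rho^{-N/r}$ and
\[
u=\Lambda\rho\, U\Big(\frac{x-x_0}\rho,\frac{t-t_0}{\rho^2\Lambda^{2-p}}\Big),
\]
and define $f$ by the equation. Then $\sup_t\|\nabla u\|_r=cM$. As $\rho\to0$, $\|f\|_\sigma^\sigma$ is of order $\Lambda^{(\sigma-\sigma_*)(p-1+r/N)}$, and $\int_{Q_T}|\nabla u|^\mu dz$ is of order $\Lambda^{\mu-\mu_*}$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{s:reg} provides classical solutions of a regularized problem and bounds on their size. Sections \ref{s:int} and \ref{s:sec} contain the interpolation inequalities and the second-order estimate. These are combined in Section \ref{s:unif}. Theorems \ref{t1}--\ref{t3} are proved in Section \ref{s:lim}, and Theorem \ref{t4} in Section \ref{s:ex}. The Hessian in $x$ is denoted by $u_{xx}$. The positive constants $c,C$ never depend on the regularization parameter $\epsilon$.

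\section{The regularized problem}\label{s:reg}

For $\epsilon\in(0,1)$ put $w=(\epsilon^2+|\xi|^2)^{1/2}$, $\Fe=aw^{p-2}+bw^{q-2}$ and $A(z,\xi)=\Fe\xi$. When a function $u$ is given, these are evaluated at $\xi=\nabla u$. Consider
\begin{equation}\label{reg}
u_t-\dv A(z,\nabla u)=f\ \text{ in }Q_T,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}
We say that the data are \emph{smooth} if $u_0\in C_c^\infty(\Omega)$, $f\in C_c^\infty(Q_T)$, and $a,b,p,q\in C^\infty(\overline Q_T)$ satisfy \eqref{exp}, \eqref{coef} and $g\le1$. In Sections \ref{s:reg}--\ref{s:unif}, $s_0$ and $s_1$ need only be lower and upper bounds for the exponents. The matrix $A_\xi$ is symmetric, and
\begin{equation}\label{struct}
\begin{split}
&c\Fe I\le A_\xi\le C\Fe I,\qquad \Fe\ge\alpha\min\{w^{p-2},w^{q-2}\},\\
&|\nabla_x\Fe|\le h\max\{w^{p-2},w^{q-2}\}+C\Fe|\ln w|,
\end{split}
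\end{equation}
where $\nabla_x$ is taken at fixed $\xi$.

\subsection{Classical solutions}

\begin{lemma}\label{l:class}
For smooth data, \eqref{reg} has a solution $u\in C^{2+\beta,1+\beta/2}(\overline Q_T)$. If $|u|\le M$, then
\[
\|\nabla u\|_\infty\le C\tau_0,\qquad \tau_0=1+\|\nabla u_0\|_\infty+\|f\|_\infty^{1/s_0},
\]
with $C$ depending only on $\Omega,\alpha,s_0,s_1,L,\|h\|_\infty$ and $M$.
\end{lemma}

\begin{proof}
\emph{The estimate.} Suppose that $\nabla u=\tau e$ at some point, with $|e|=1$ and $\tau\ge\tau_0$. By \eqref{struct} and $g\le1$, there $|\nabla_x\Fe|\le C\tau\Fe$ and $|f|\le\tau^{s_0}\le C\tau^2\Fe$. Hence
\begin{equation}\label{nondiv}
\big|u_t-\Fe(\Delta u-u_{ee})-\F^*u_{ee}\big|\le C\tau^2\Fe,\qquad \F^*=A_\xi e\cdot e\ge c\Fe .
\end{equation}
For large $K$ put $\tau_1=\tau_0e^{K(2M+1)}$ and $\phi(\rho)=K^{-1}\ln(1+K\tau_1\rho)$. Define $\rho_0$ by $\phi(\rho_0)=2M+1$. On $[0,\rho_0]$,
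\[
\phi''=-K\phi'^2,\qquad\tau_0\le\phi'\le\tau_1,\qquad\rho\phi'\le1/K .
\]
In particular $\rho_0\le1/K$, so $\varrho(x)=\dist(x,\partial\Omega)$ is of class $C^2$ in the strip $\{\varrho\le\rho_0\}$.

A positive maximum of $u-\phi(\varrho)$ over this strip can be attained only where $t>0$ and $0<\varrho<\rho_0$. There $\nabla u=\phi'e$ with $e=\nabla\varrho$, $u_{ee}\le\phi''$, and $\Delta u-u_{ee}\le C\phi'$. By \eqref{nondiv}, $0\le u_t\le(C-cK)\Fe\phi'^2$, which is impossible for large $K$. The same applies to $-u$. Thus $|u|\le\phi(\varrho)$ in the strip.

Now suppose that $u(x,t)-u(x',t)-\phi(\rho)$, $\rho=|x-x'|$, has a positive maximum over $x,x'\in\overline\Omega$, $\rho\le\rho_0$, $t\in[0,T]$. By the previous step, the maximum point has $x,x'\in\Omega$, $0<\rho<\rho_0$ and $t>0$. At both points $\nabla u=\phi'e$ with $e=(x-x')/\rho$, and $u_{ee}(x)\le\phi''$, $-u_{ee}(x')\le\phi''$. Let $F,F'$ be the values of $\Fe$ at the two points. Since $|\nabla_x\ln\Fe|\le C\phi'$ and $\rho\phi'\le1$, we have $|F-F'|\le C\rho\phi'F$. For a unit vector $e'\perp e$, the second variation in the direction $(\sqrt Fe',\sqrt{F'}e')$ gives
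\[
Fu_{e'e'}(x)-F'u_{e'e'}(x')\le\big(\sqrt F-\sqrt{F'}\big)^2\frac{\phi'}\rho\le|F-F'|\frac{\phi'}\rho\le CF\phi'^2 .
\]
By \eqref{nondiv}, $0\le u_t(x,t)-u_t(x',t)\le(C-cK)(F+F')\phi'^2$, again a contradiction. Hence $|\nabla u|\le\phi'(0)=\tau_1$.

\emph{Existence.} In $\Fe$ replace $w$ by $\omega(w)$, where $\omega$ is smooth and concave, $\omega(w)=w$ for $w\le R$, and $\omega$ is constant for $w\ge2R$. Since $0\le w\omega'\le\omega$, the new flux is smooth, its $\xi$-derivative is bounded and uniformly positive definite, and the flux and its $x$-derivatives grow at most linearly. For such fluxes and compatible smooth data, \cite[Ch.~V, Th.~6.1]{LSU} gives a solution in $C^{2+\beta,1+\beta/2}(\overline Q_T)$. By the maximum principle it is bounded by $M=\|u_0\|_\infty+T\|f\|_\infty$. The argument above uses the equation only where $|\nabla u|\le\tau_1$. So for $R>\tau_1+1$ it yields $w\le R$, and the function solves \eqref{reg}.
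\end{proof}

\subsection{Bounds on the solution}

\begin{lemma}\label{l:u}
Let $u$ be a classical solution of \eqref{reg} with smooth data.
\begin{enumerate}
\item[(i)] $\sup_t\|u\|_2^2+\int_{Q_T}\Fe|\nabla u|^2dz\le C(\|u_0\|_2^2+\|f\|_2^2)$.
\item[(ii)] Let $\frac{2N}{N+2}<\varrho<N$, $m=\frac{N\varrho}{N-\varrho}$ and $\sigma=\sigma_*(\varrho)$. Then $\sup_t\|u\|_m$ is bounded in terms of $\|u_0\|_m$ and $\|f\|_\sigma$. Moreover, $\sup_t\int_{\{|u|>k\}}|u|^mdx\to0$ as $k\to\infty$, at a rate that depends in addition only on the moduli of integrability of $|u_0|^m$ and $|f|^\sigma$.
\item[(iii)] If $\sigma>1+N/s_0$, then $\|u\|_\infty$ is bounded in terms of $\|u_0\|_\infty$ and $\|f\|_\sigma$.
\item[(iv)] If $v$ solves \eqref{reg} with data $v_0,\tilde f$, and $|u_0-v_0|\le k$, then $\sup_t\|(|u-v|-k)_+\|_1\le\|f-\tilde f\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), multiply the equation by $u$. For (iv), multiply the difference of the equations by monotone approximations of $\operatorname{sign}(u-v)\mathbf 1_{\{|u-v|>k\}}$, and use the monotonicity of $A$.

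Let $m\ge2$, $k\ge0$, $y=(|u|-k)_+$, $S_k=\{|u|>k\}\subset Q_T$ and $v=y^{(m-2+s_0)/s_0}$. Put
\[
E_k=\sup_t\int_\Omega y^mdx+\int_{Q_T}|\nabla v|^{s_0}dz .
\]
Multiply \eqref{reg} by $y^{m-1}\operatorname{sign}u$. Since $A\cdot\xi\ge c|\xi|^{s_0}-C$ and $y^{m-2}\le1+y^{m-1}$,
\begin{equation}\label{level}
E_k\le C\int_\Omega(|u_0|-k)_+^mdx+C|S_k|+C\int_{S_k}(1+|f|)y^{m-1}dz .
\end{equation}
For $n\ge1$ and $v$ vanishing on the lateral boundary, \cite[Ch.~I, Prop.~3.1]{DB} states that
\[
\int_{Q_T}|v|^{s_0(1+n/N)}dz\le C\Big(\sup_t\int_\Omega|v|^ndx\Big)^{s_0/N}\int_{Q_T}|\nabla v|^{s_0}dz .
\]
With $n=ms_0/(m-2+s_0)$ this becomes
\begin{equation}\label{emb}
\int_{Q_T}y^\kappa dz\le CE_k^{1+s_0/N},\qquad\kappa=m-2+s_0+\frac{ms_0}N .
\end{equation}

In case (ii) a direct computation gives $(m-1)\sigma'=\kappa$. So the last term of \eqref{level} is at most $C\|1+|f|\|_{\sigma,S_k}E_k^\theta$ with $\theta=(1+s_0/N)/\sigma'$. Here $\theta<1$ because $\sigma<1+N/s_0$. Taking $k=0$ bounds $E_0$. Then $|S_k|\le Ck^{-m}$, and \eqref{level} gives $E_k\to0$. Finally, $\int_{\{|u|>2k\}}|u|^mdx\le2^mE_k$.

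In case (iii) take $m=2$ and $k\ge\|u_0\|_\infty$. Put $\kappa_1=\frac{\kappa N}{N+s_0}=\frac{s_0(N+2)}{N+s_0}>1$; the hypothesis reads $\kappa/\sigma'>\kappa_1$. By \eqref{level} and \eqref{emb},
\[
\|y\|_\kappa^{\kappa_1}\le C|S_k|+C\|y\|_\kappa|S_k|^{1/\sigma'-1/\kappa}.
\]
Therefore $(k'-k)^\kappa|S_{k'}|\le\|y\|_\kappa^\kappa\le C|S_k|^{1+\delta}$ for $k'>k$ and some $\delta>0$. De Giorgi's iteration gives $|S_k|=0$ for a controlled $k$.
\end{proof}

\section{Interpolation inequalities}\label{s:int}

In this section $t$ is fixed, $u\in C^2(\overline\Omega)$, and $u=0$ on $\partial\Omega$. We allow $r$ to be a Lipschitz function on $\overline\Omega$ with $r>\frac{2N}{N+2}$; it will be constant except in Subsection \ref{ss:time}. Put
\begin{gather*}
W=(1+w^2)^{1/2},\qquad Z=\max\{W,2\},\qquad\mu_\lambda=\us+r-2+2\lambda,\\
Y=\int_\Omega Z^rdx,\qquad D=\int_{\{W>2\}}Z^{\mu_0-2}|u_{xx}|^2dx,\qquad X_\lambda=\int_\Omega Z^{\mu_\lambda}dx .
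\end{gather*}
Note that $|\nabla Z|\le|u_{xx}|\mathbf 1_{\{W>2\}}$.

\begin{lemma}\label{l:i1}
We have
\[
X_{r/N}\le CY^{2/N}\Big(D+\int_\Omega Z^{\mu_0}\ln^2Z\,dx\Big).
\]
For constant $r$, the constant $C$ is $O(r^2)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_{r/N}$ and $V=Z^{\mu-r/N}=Z^{(\mu+\mu_0)/2}$. H\"older's inequality and the embedding $W^{1,1}\subset L^{N/(N-1)}$ give $X_{r/N}\le CY^{1/N}\|V\|_{W^{1,1}}$. Also
\[
V+|\nabla V|\le CZ^{\mu/2}\big(Z^{\mu_0/2-1}|\nabla Z|+Z^{\mu_0/2}\ln Z\big),
\]
with $C=O(r)$. Apply the Cauchy--Schwarz inequality and divide by $X_{r/N}^{1/2}$.
\end{proof}

\begin{lemma}\label{l:i2}
Let $\delta>0$.
\begin{enumerate}
\item[(i)] Let $\frac2{N+2}<\lambda<1$ and $m=\frac{N\lambda}{1-\lambda}$. Suppose that $\int_{\{|u|>k\}}|u|^mdx\le\omega(k)$ for all $k$, where $\omega(k)\to0$ as $k\to\infty$. Then $X_\lambda\le\delta D+C(\delta,\omega)$.
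\item[(ii)] If $|u|\le M$, then $X_1\le C(M)(1+D)$.
\item[(iii)] If $\|u\|_{C^\kappa(\overline\Omega)}\le M$ for some $\kappa\in(0,1)$, then $X_1\le\delta D+C(\delta,\kappa,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lambda=1$ in (ii) and (iii). Write $X=X_\lambda$ and $\mu=\mu_\lambda$, and note that $\mu\ge s_0>1$. The Lipschitz field $Q=(Z-2)Z^{\mu-3}\nabla u$ satisfies
\[
Q\cdot\nabla u\ge cZ^\mu-C,\qquad|Q|\le Z^{\mu-1},\qquad|\dv Q|\le CZ^{\mu-2}|u_{xx}|\mathbf 1_{\{W>2\}}+CZ^{\mu-1}\ln Z .
\]
Let $u=v+y$ with $v\in W_0^{1,\infty}(\Omega)$. Integrate $Q\cdot\nabla y$ by parts and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{base}
X\le C+C\int_\Omega\big(|\nabla v|+|y|\ln Z\big)Z^{\mu-1}dx+CD^{1/2}I^{1/2},\qquad I=\int_\Omega y^2Z^{\mu-2+2\lambda}dx .
\end{equation}

If $\lambda=1$, then $I\le\|y\|_\infty^2X$, and Young's inequality gives
\[
X\le C\big(\|\nabla v\|_\infty,\|y\|_\infty\big)+C\|y\|_\infty^2D .
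\]
The choice $v=0$ proves (ii). For (iii), extend $u$ by zero and let $v$ be the mollification of $(|u|-2M\rho^\kappa)_+\operatorname{sign}u$ at a small scale $\rho$. Then
\begin{equation}\label{moll}
v\in C_c^\infty(\Omega),\qquad\|u-v\|_\infty\le CM\rho^\kappa,\qquad\|\nabla v\|_\infty\le CM\rho^{\kappa-1},
\end{equation}
and it suffices to choose $\rho$ small.

For (i) take $v=0$, $y=u$. Since $\ln Z\le CZ^\lambda$, \eqref{base} gives $X\le C+CI^{1/2}(X^{1/2}+D^{1/2})$. Hence $X\le C+\delta D+C\delta^{-1}I$ for $\delta\le1$. It remains to show that $I\le\delta'X+C(\delta',\omega)$ for every $\delta'>0$.

Put $\kappa=\mu/(1-\lambda)$, $U=\max\{|u|,2\}$ and $J=\int_\Omega U^\kappa dx$. Split $\Omega$ according to whether $|u|\le\eta Z^{1-\lambda}$. This gives
\[
I\le\eta^2X+C_\eta\Big(J+\int_\Omega u^2dx\Big),\qquad\eta>0,
\]
and the last integral is bounded because $m>2$. Next, $\kappa-\frac mN-1=\kappa(1-\frac1\mu)$. So for $k\ge2$, by the H\"older, Sobolev and Young inequalities,
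\begin{align*}
J&\le C_k+\omega(k)^{1/N}\|U^{\kappa-m/N}\|_{\frac N{N-1}}\\
&\le C_k+C\omega(k)^{1/N}\int_\Omega\big(U^{\kappa(1-1/\mu)}|\nabla u|+U^{\kappa-m/N}\ln U\big)dx\le C_k+C\omega(k)^{1/N}(J+X).
\end{align*}
Choose first $\eta$ small and then $k$ large.
\end{proof}

\section{The second-order estimate}\label{s:sec}

\begin{lemma}\label{l:sec}
Let $\varphi(z,w)>0$ and $\Phi(z,w)$ be smooth for $w>0$. Suppose that $\Phi_w=w\varphi$ and $c_1\le1+w\varphi_w/\varphi\le c_2$, where $0<c_1\le1\le c_2$. Then every classical solution of \eqref{reg} satisfies
\begin{multline*}
\frac d{dt}\int_\Omega\Phi\,dx+cc_1\int_\Omega\Fe\varphi|u_{xx}|^2dx\\
\le\frac{Cc_2^2}{c_1}\int_\Omega\Big(\frac\varphi\Fe\big(f^2+w^2|\nabla_x\Fe|^2\big)+\Fe\varphi w^2+\frac\Fe\varphi w^2|\nabla_x\varphi|^2+|\Phi_t|\Big)dx,
\end{multline*}
where $\Phi_t$ is the derivative at fixed $w$.
\end{lemma}

\begin{proof}
Put $P=\nabla_\xi\Phi=\varphi\xi$. The matrix $P_\xi$ is symmetric, with eigenvalues in $[c_1\varphi,c_2\varphi]$. Multiply \eqref{reg} by $-\dv P$. Using difference quotients in $t$ and the boundary condition, we get
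\[
\frac d{dt}\int_\Omega\Phi\,dx+\int_\Omega\dv A\,\dv P\,dx=\int_\Omega(\Phi_t-f\dv P)\,dx .
\]
The fields $A,P\in C^1(\overline\Omega)^N$ are parallel to the normal $\mathbf n$ on $\partial\Omega$. For such fields the polarized form of \cite[Th.~3.1.1.1]{Gr} reads
\[
\int_\Omega\dv A\,\dv P\,dx=\int_\Omega\sum_{i,j}D_jA_i\,D_iP_j\,dx+\int_{\partial\Omega}\mathcal H\,(A\cdot\mathbf n)(P\cdot\mathbf n)\,dS,
\]
where $\mathcal H$ is the sum of the principal curvatures. By the chain rule,
\[
D_jA_i=(A_\xi u_{xx})_{ij}+O(w|\nabla_x\Fe|),\qquad D_iP_j=(P_\xi u_{xx})_{ji}+O(w|\nabla_x\varphi|).
\]
The product of the leading terms is
\[
\operatorname{tr}(A_\xi u_{xx}P_\xi u_{xx})=|A_\xi^{1/2}u_{xx}P_\xi^{1/2}|^2\ge cc_1\Fe\varphi|u_{xx}|^2 .
\]
The remaining products and $|f\dv P|$ are bounded by
\[
C\big(|f|+w|\nabla_x\Fe|\big)\big(c_2\varphi|u_{xx}|+w|\nabla_x\varphi|\big)+C\Fe|u_{xx}|\,w|\nabla_x\varphi| .
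\]
By the $W^{1,1}$ trace inequality applied to $\Fe\varphi w^2$, the boundary integral is at most
\[
C\int_\Omega\Big(\Fe\varphi w^2+c_2\Fe\varphi w|u_{xx}|+w^2\big(\varphi|\nabla_x\Fe|+\Fe|\nabla_x\varphi|\big)\Big)dx .
\]
Young's inequality completes the proof.
\end{proof}

For constant $r$ we choose
\[
\varphi=\Big(\frac wW\Big)^{\ell-2}W^{r-2},\qquad\Phi=\int_0^w\tau\varphi(\tau)\,d\tau .
\]
The first factor of $\varphi$ compensates for the degeneracy of $\Fe$ at small gradients, which is what makes small $r$ admissible. Here $1+w\varphi_w/\varphi$ lies between $r-1$ and $\ell-1$. By \eqref{struct}, $\Fe\ge c(w/W)^{\ell-2}W^{\us-2}$. Hence, with constants independent of $r$,
\[
c\,\frac{Z^r-2^r}r\le\Phi\le\frac{Z^r}r,\qquad\frac\varphi\Fe\le CZ^{r-\us},\qquad\Fe\varphi\ge cZ^{\mu_0-2}\ \text{ on }\{W>2\}.
\]
Define
\[
\E=1+\sup_{(0,T)}Y+\int_{Q_T}\Fe\varphi|u_{xx}|^2dz,\qquad\text{so that}\qquad\int_0^TD\,dt\le C\E .
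\]
Lemma \ref{l:sec} and \eqref{struct} give
\begin{equation}\label{master}
\E\le C_r\big(Y(0)+I_f+I_h+I_0\big),
\end{equation}
where $C_r\le Cr^3$ for $r\ge2$, and
\[
I_f=\int_{Q_T}f^2Z^{r-\us}dz,\qquad I_h=\int_{Q_T}h^2Z^{\mu_0+2g}dz,\qquad I_0=\int_{Q_T}Z^{\mu_0+g}\ln^2Z\,dz .
\]

\section{Uniform gradient estimates}\label{s:unif}

In this section $u$ is a classical solution with smooth data that satisfy the hypotheses of Theorem \ref{t1}. All constants depend only on the quantities listed in that theorem.

\subsection{Case I: $r<\infty$}
Consider the property
\begin{equation}\tag{$S_\lambda$}
\int_{Q_T}Z^{\mu_\lambda}dz\le\delta\E+C_\delta\qquad\text{for every }\delta>0 .
\end{equation}

\begin{lemma}\label{l:S}
\begin{enumerate}
\item[(i)] $(S_\lambda)$ holds for $\frac2{N+2}<\lambda<\vartheta$, with constants that depend on $u_0$ and $f$ only through their norms.
\item[(ii)] If $r<N$, then $(S_\vartheta)$ holds.
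\item[(iii)] If $r>N$, then $\int_{Q_T}Z^{\mu_1}dz\le C\E$.
\item[(iv)] If $r>N$ and $d=\infty$, then $(S_1)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{l:u}(ii) with some $\varrho\in(N\lambda,N\vartheta)$. It bounds $u$ in $L^\infty(0,T;L^{m'}(\Omega))$ with $m'>m=\frac{N\lambda}{1-\lambda}$. So Lemma \ref{l:i2}(i) applies with $\omega(k)=Ck^{m-m'}$. For (ii), use the same two lemmas with $\varrho=r$. If $r>N$, then $u_0$ is bounded and $\sigma>1+N/s_0$. Thus (iii) follows from Lemmas \ref{l:u}(iii) and \ref{l:i2}(ii).

For (iv), by Lemma \ref{l:i2}(iii) it is enough to bound a H\"older norm of $u(\cdot,t)$ uniformly in $t$. The datum $u_0$ is bounded in $C^\kappa$ with $\kappa=1-N/r$. Given a large $\Lambda$, \eqref{moll} provides $v_0\in C_c^\infty(\Omega)$ with
\[
|\nabla v_0|\le C\Lambda,\qquad|u_0-v_0|\le k:=C\Lambda^{-\kappa/(1-\kappa)} .
\]
Let $\tilde f=f\chi(f/\Lambda^{s_0})$, where $\chi\in C_c^\infty(-2,2)$, $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $v$ solve \eqref{reg} with data $v_0,\tilde f$. By Lemma \ref{l:u}(iii), $\|v\|_\infty\le C$ independently of $\Lambda$. Lemmas \ref{l:class} and \ref{l:u}(iv) then give
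\[
|\nabla v|\le C\Lambda,\qquad\sup_t\|(|u-v|-k)_+\|_1\le C\Lambda^{-s_0(\sigma-1)} .
\]
Extend $u$ and $v$ by zero. The mean oscillation of $u(\cdot,t)$ on any ball of radius $\rho$ is at most
\[
C\big(\Lambda\rho+\Lambda^{-\kappa/(1-\kappa)}+\rho^{-N}\Lambda^{-s_0(\sigma-1)}\big).
\]
Since $s_0(\sigma-1)>N$, we may take $\Lambda=\rho^{-\gamma}$ with $\frac N{s_0(\sigma-1)}<\gamma<1$. The bound becomes a positive power of $\rho$, and Campanato's criterion applies.
\end{proof}

\begin{proposition}\label{p:r}
$\displaystyle\E+I_h+I_0+\int_{Q_T}Z^{\mu_{r/N}}dz\le C$.
\end{proposition}

\begin{proof}
We show that each of $I_0,I_f,I_h$ is at most $\delta\E+C_\delta$ for every $\delta>0$. Then \eqref{master} bounds $\E$, and the other bounds follow.

\emph{The term $I_0$.} Since $g\le\vartheta$, we have $I_0\le C\int_{Q_T}Z^{\mu_\lambda}dz$ for $\lambda>\vartheta/2$. So Lemma \ref{l:S}(i) applies. Together with Lemma \ref{l:i1} this also gives
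\begin{equation}\label{high}
\int_{Q_T}Z^{\mu_{r/N}}dz\le C\E^{1+2/N}.
\end{equation}

\emph{The term $I_f$.} If $r\le s_0$, then $I_f\le\|f\|_2^2$. Otherwise $\sigma=\sigma_*(r)\in(2,N+2)$, and
\[
(r-\us)\frac\sigma{\sigma-2}\le(r-s_0)\frac\sigma{\sigma-2}=s_0+r-2+\frac{2r}N\le\mu_{r/N}.
\]
By H\"older's inequality and \eqref{high}, $I_f\le C\|f\|_\sigma^2\,\E^{(1+2/N)(1-2/\sigma)}$. The exponent of $\E$ is less than $1$.

\emph{The term $I_h$.} Put $\theta=\frac N{d-2}\in[0,1)$. The key observation is the pointwise equivalence
\begin{equation}\label{key}
g\le\Gamma_\lambda\quad\Longleftrightarrow\quad(\mu_0+2g)\frac d{d-2}\le(1-\theta)\mu_\lambda+\theta\mu_{r/N}.
\end{equation}
Indeed, after multiplication by $d-2$ the inequality on the right reads $2gd\le2\lambda(d-N-2)+2(r-\mu_0)$, and $r-\mu_0=2-\us$. The case $d=\infty$ is immediate.

Let $g\le\Gamma_\lambda$. Two applications of H\"older's inequality and \eqref{high} give, for every nonnegative $\tilde h\in L^d(Q_T)$,
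\begin{equation}\label{Ih}
\int_{Q_T}\tilde h^2Z^{\mu_0+2g}dz\le C\|\tilde h\|_d^2\Big(\int_{Q_T}Z^{\mu_\lambda}dz\Big)^{1-\frac{N+2}d}\E^{\frac{N+2}d}.
\end{equation}
With $\tilde h=h$, this is the required bound whenever $(S_\lambda)$ holds. If \eqref{gap} is strict, take $\lambda<\vartheta$ close to $\vartheta$. If $r<N$, or if $r>N$ and $d=\infty$, take $\lambda=\vartheta$.

It remains to treat $r>N$, $d<\infty$. Apply \eqref{Ih} with $\lambda=1$ and $\tilde h=h\mathbf 1_{\{h>k\}}$, and use Lemma \ref{l:S}(iii):
\[
I_h\le C\|h\mathbf 1_{\{h>k\}}\|_d^2\,\E+k^2\int_{Q_T}Z^{\mu_0+2g}dz .
\]
The first coefficient is small for large $k$. Since $g\le1-\frac{N+1}d<1$, Lemma \ref{l:S}(i) controls the second term.
\end{proof}

\subsection{Case II: $r=\infty$}

\begin{proposition}\label{p:inf}
If $r=\infty$, then $\|Z\|_{\infty,Q_T}\le C$.
\end{proposition}

\begin{proof}
Proposition \ref{p:r} applies to every finite $r>N$, so $Z$ is bounded in every Lebesgue space with finite exponent. Put $M=\sup Z(\cdot,0)$ and $\chi=1+\frac2N$. Let $\kappa$ be the exponent conjugate to $\frac12\min\{d,\sigma\}$; then $\kappa<\chi$.

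For finite $r>N$, the integrands of $I_f,I_h,I_0$ are at most $C(1+f^2+h^2)Z^{r+\ell}$. Also $\mu_{r/N}\ge\chi r-1$. By \eqref{master} and Lemma \ref{l:i1},
\[
\int_{Q_T}Z^{\chi r-1}dz\le Cr^K\max\Big\{M^{\chi r},\Big(\int_{Q_T}Z^{\kappa(r+\ell)}dz\Big)^{\chi/\kappa}\Big\},
\]
with $C,K$ independent of $r$. Put $\Lambda=\chi/\kappa>1$ and define $r_j$ by $\kappa(r_{j+1}+\ell)=\chi r_j-1$. If $r_0$ is large, $r_j$ is comparable to $\Lambda^j$. The numbers $y_j=\Lambda^{-j}\ln\int_{Q_T}Z^{\kappa(r_j+\ell)}dz$ satisfy
\[
y_{j+1}\le C(j+1)\Lambda^{-j}+\max\{C,y_j\}.
\]
So they are bounded above, and we let $j\to\infty$.
\end{proof}

\section{The degenerate problem. Proof of Theorems \ref{t1}--\ref{t3}}\label{s:lim}

\subsection{Existence}
Extend $a,b,p,q$ to a neighbourhood of $\overline Q_T$ by reflection, and mollify them with a common kernel. The inequality $g\le\Gamma_\lambda$ has the form
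\[
\max\{p,q\}-\Big(1-\frac1d\Big)\min\{p,q\}\le\text{const}.
\]
It defines a convex set of pairs $(p,q)$, so it survives mollification. The same is true of the pointwise bounds on $a,b,p,q$. The resulting functions $a_n,b_n,p_n,q_n$ converge a.e. The gradients of $p_n,q_n$ are uniformly bounded. Those of $a_n,b_n$ converge in $L^d$, or are uniformly bounded if $d=\infty$.

Take $f_n\in C_c^\infty(Q_T)$ with $f_n\to f$ in $L^\sigma$. Take $u_{0n}\in C_c^\infty(\Omega)$ with $u_{0n}\to u_0$ in $W^{1,r}_0$; if $r=\infty$, we ask for uniform convergence and bounded gradients. Let $u_n$ solve \eqref{reg} with these data and $\epsilon=\epsilon_n\to0$. Lemma \ref{l:u}(i) and Propositions \ref{p:r}, \ref{p:inf} hold uniformly in $n$. In the rest of this subsection, if $r=\infty$ we use any finite $r>N$ in its place.

The fluxes $A_n$ satisfy $|A_n|^{\ell'}\le C(1+A_n\cdot\nabla u_n)$, so they are bounded in $L^{\ell'}(Q_T)$. Thus $\partial_tu_n$ is bounded in $L^{\ell'}(0,T;W^{-1,\ell'}(\Omega))$. The sequence $u_n$ is bounded in $L^\infty(0,T;W_0^{1,r}(\Omega))$, and $W_0^{1,r}(\Omega)$ embeds compactly in $L^2(\Omega)$. By the Aubin--Lions--Simon theorem \cite[Cor.~4]{Si}, a subsequence converges to some $u$ in $C([0,T];L^2(\Omega))$.

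The map $\Psi(\xi)=|\xi|^\ell(1+|\xi|^2)^{-(\ell+1)/2}\xi$ is a homeomorphism of $\mathbb R^N$ onto the unit ball, and
\[
|\Psi_\xi|^2\le C(w/W)^{2\ell}W^{-2}\le C\Fe\varphi .
\]
So $\Psi(\nabla u_n)$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$. For $\delta,K>0$ and $|\xi|,|\xi'|\le K$ we have $|\xi-\xi'|\le\delta+C_{\delta,K}|\Psi(\xi)-\Psi(\xi')|$. Since the $\nabla u_n$ are equi-integrable, it follows that for $\Omega'\Subset\Omega$
\[
\sup_n\int_0^T\!\!\int_{\Omega'}|\nabla u_n(x+e,t)-\nabla u_n(x,t)|\,dx\,dt\to0\qquad\text{as }e\to0 .
\]
Hence $\nabla u_n$ is close in $L^1(\Omega'\times(0,T))$, uniformly in $n$, to its mollification in $x$. The mollification converges because $u_n$ does. So $\nabla u_n\to\nabla u$ a.e. along a subsequence.

By Vitali's theorem, $A_n\to\F(z,\nabla u)\nabla u$ in $L^1(Q_T)$. Fatou's lemma shows that $u$ has finite energy and satisfies the estimates of Theorem \ref{t1}. Thus $u$ is a weak solution.

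\subsection{Uniqueness}
Let $u,v$ be weak solutions with the same data. Put $y=u-v$, extended by zero outside $\Omega$, and
\[
G=\F(z,\nabla u)\nabla u-\F(z,\nabla v)\nabla v,\qquad H(z,\tau)=a\tau^p+b\tau^q .
\]
Let $\mathcal T(y)=\max\{-1,\min\{1,y\}\}$ and $\Theta(y)=\int_0^y\mathcal T$. A subscript $\rho$ on $y$, $G$ or a bracket denotes mollification in $x$ at scale $\rho$. Let $\chi^\rho$ be a cut-off function that equals $0$ where $\dist(x,\partial\Omega)\le2\rho$ and $1$ where $\dist(x,\partial\Omega)\ge3\rho$, with $|\nabla\chi^\rho|\le C/\rho$. On its support $\partial_ty_\rho=\dv G_\rho$. Hence
\begin{equation}\label{uniq}
\int_\Omega\chi^\rho\,\Theta(y_\rho(x,t))\,dx=-\int_{Q_t}G\cdot\nabla\phi^\rho\,dz,\qquad\phi^\rho=\big(\chi^\rho\mathcal T(y_\rho)\big)_\rho .
\end{equation}
As $\rho\to0$, $\nabla\phi^\rho\to\mathcal T'(y)\nabla y$ in measure. Put $\zeta=|\nabla\phi^\rho|$. Since
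\[
|G|\zeta\le H(z,|\nabla u|)+H(z,|\nabla v|)+2H(z,\zeta),
\]
we can pass to the limit in \eqref{uniq} once $H(z,\zeta)$ is shown to be equi-integrable. The limit is $\int_\Omega\Theta(y(t))\,dx=-\int_{Q_t}\mathcal T'(y)\,G\cdot\nabla y\,dz\le0$, and so $y=0$.

Fix $(x,t)$ with $\zeta=\zeta(x,t)\ge1$, and let $B=B_{C\rho}(x)\cap\Omega$. The bound $|\mathcal T|\le1$ and Poincar\'e's inequality near $\partial\Omega$ give
\begin{equation}\label{zeta}
\zeta\le\frac C\rho,\qquad\zeta\le C\rho^{-N}\int_B|\nabla y|\,dx' .
\end{equation}
By the first inequality, replacing $p(x),q(x)$ by $p(x'),q(x')$, $x'\in B$, changes $\zeta^p$ and $\zeta^q$ by bounded factors. We omit the argument $t$. By Morrey's inequality,
\[
H(x,\zeta)\le CH(x',\zeta)+C\|h(t)\|_d\,\rho^{1-N/d}\zeta^{\os(x)} .
\]
Condition \eqref{gap} implies $g\le\Gamma_1$, that is, $g+\us/d\le1-N/d$. So the last term is at most
\[
C\|h(t)\|_d\,\zeta^{\us(1-1/d)}\le C\zeta^{\us(x)}+C\varkappa(t),
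\]
where $\varkappa(t)=\|h(t)\|_d^d$ if $d<\infty$, and $\varkappa=0$ if $d=\infty$. Also $\zeta^{\us(x)}\le CH(x',\zeta)$. Therefore
\[
H(x,\zeta)\le C\mathfrak m+C\varkappa(t),\qquad\mathfrak m=\inf_{x'\in B}H(x',\zeta).
\]
For small $c$, the second inequality in \eqref{zeta} remains true, with a larger constant, if we integrate only over $\{|\nabla y|\ge c\zeta\}$. On this set $H(x',|\nabla y|)\ge c'\mathfrak m|\nabla y|/\zeta$, because $H(x',\tau)/\tau$ increases in $\tau$. Hence $\mathfrak m\le C\rho^{-N}\int_BH(x',|\nabla y|)\,dx'$. For all values of $\zeta$ we conclude that
\[
H(z,\zeta)\le C+C\varkappa(t)+C\rho^{-N}\int_BH(x',t,|\nabla y|)\,dx' .
\]
Since $H(z,|\nabla y|)\in L^1(Q_T)$, the right-hand side is equi-integrable. Theorem \ref{t1} is proved.

\subsection{Proof of Theorem \ref{t2}}
We drop the index $n$ on the approximate data. Put
\[
\mathcal V_n=\big(aw^{\frac{p-2}2}+bw^{\frac{q-2}2}\big)\psi(w)^{\frac12}\nabla u_n .
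\]
Since $\psi\le C\varphi$, $|w\psi'|\le C\psi$, and $a,b$ are bounded,
\[
|\mathcal V_n|^2+|\nabla\mathcal V_n|^2\le C\Fe\varphi|(u_n)_{xx}|^2+C(h^2+\ln^2Z)Z^{\mu_0+g}.
\]
By Proposition \ref{p:r}, $\mathcal V_n$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$. It converges a.e. to $\mathcal V$, which proves the first assertion.

The mollified coefficients inherit \eqref{time}. Multiplying \eqref{reg} by $\partial_tu_n$, we get
\begin{equation}\label{ut}
\|\partial_tu_n\|_2^2+\sup_t\int_\Omega\Fe w^2dx\le C\int_\Omega\Fe w^2\big|_{t=0}\,dx+C\|f\|_2^2+C\int_{Q_T}(h_1+\ln Z)Z^{\os}dz .
\end{equation}
Let $r\ge\ell$. Then the first integral on the right is bounded. Moreover,
\[
\os\,d'=\us+g+\frac{\os}{d-1}\le\us+\frac rN+\frac r{N+1}<\mu_{r/N}.
\]
So the last integral is bounded by Proposition \ref{p:r}, and we let $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{t3}}\label{ss:time}
By \eqref{time}, the mollified coefficients and exponents converge uniformly. So we can match them and $\epsilon_n$ with the given $u_{0n}$ in such a way that $\int_\Omega\Fe w^{2+\varsigma}|_{t=0}\,dx$ stays bounded. We already know that $u_n\to u$, with a.e. convergence of the gradients along a subsequence. Apply Lemma \ref{l:sec} with
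\[
\varphi=\Fe w^\varsigma,\qquad\Phi=\frac{aw^{p+\varsigma}}{p+\varsigma}+\frac{bw^{q+\varsigma}}{q+\varsigma},
\]
and use Section \ref{s:int} with the variable exponent $r(z)=\us(z)+\varsigma$. The number $\vartheta$ is still $\min\{1,(s_0+\varsigma)/N\}$. The quantity
\[
\E=1+\sup_t\int_\Omega\Phi\,dx+\int_{Q_T}\Fe^2w^\varsigma|u_{xx}|^2dz
\]
controls $\sup_tY$ and $\int_0^TD\,dt$, and
\[
\E\le C+C\int_{Q_T}\Big(f^2Z^\varsigma+(h^2+\ln^2Z)Z^{\mu_0+2g}+(h_1+\ln Z)Z^{r+g}\Big)dz .
\]
Since $s_0>\frac{2N}{N+1}$, we have $\vartheta>2-s_0$. Choose $\lambda<\lambda'<\vartheta$ with $\lambda>\max\{\frac2{N+2},2-s_0\}$ and $g\le\Gamma_\lambda$. Then $g\le\lambda$ and $r+g\le\mu_0+\lambda+g$. In particular $h_1Z^{r+g}\le h_1^2Z^{\mu_0+2g}+Z^{\mu_\lambda}$. So the integrand is at most
\[
f^2Z^\varsigma+(h+h_1)^2Z^{\mu_0+2g}+CZ^{\mu_{\lambda'}} .
\]
The proof of Lemma \ref{l:S}(i) gives $(S_\lambda)$ and $(S_{\lambda'})$, and \eqref{high} follows. The equivalence \eqref{key} is pointwise, so \eqref{Ih} bounds the middle term. If $\varsigma>0$, then $\varsigma\frac\sigma{\sigma-2}\le\mu_{r/N}$, and the first term is estimated like $I_f$. If $\varsigma=0$, its integral is $\|f\|_2^2$.

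Thus $\E$, $\int_{Q_T}Z^{\mu_{r/N}}dz$ and all the integrals above are bounded. This bounds the right-hand side of \eqref{ut}. It also bounds $w^{\varsigma/2}A_n$ in $L^2(0,T;W^{1,2}(\Omega))$, because
\[
|w^{\varsigma/2}A_n|^2+|\nabla(w^{\varsigma/2}A_n)|^2\le C\Fe^2w^\varsigma|u_{xx}|^2+C(h^2+\ln^2Z)Z^{\mu_0+2g}.
\]
Let $n\to\infty$. \qed

\section{Optimality of the gap. Proof of Theorem \ref{t4}}\label{s:ex}

\subsection{Case I: $r>N$. Self-similar blow-up}
Here $q-p>1-\frac{N+p}d$. For $\gamma\in(0,1)$ put
\[
\nu=(1-\gamma)(p-1),\qquad\kappa=(1-\gamma)(q-p),\qquad m=\nu+1+\gamma=(1-\gamma)p+2\gamma .
\]
Fix $\gamma$ so small that $(1-\gamma)r>N$ and $\kappa>1-\frac{N+m}d$. We construct functions $U$, $V=U'$ and $j$ of $y\ge0$ such that
\begin{equation}\label{prof}
y^{1-N}(y^{N-1}j)'=G:=yV-\gamma U,\qquad j\ge V^{p-1},
\end{equation}
with $j=V^{p-1}$ near $y=0$.

\emph{Step 1: small $y$.} Let $V\in C[0,y_0]$, $0\le V\le1$. Put $U=-1+\int_0^yV$, define $G$ by \eqref{prof}, and put $j=y^{1-N}\int_0^ys^{N-1}G\,ds$. Then
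\[
G=\gamma+O(y),\qquad j=\frac{\gamma y}N+O(y^2).
\]
For small $y_0$ the map $V\mapsto j^{1/(p-1)}$ preserves this set and has Lipschitz constant $O(y_0^{1+1/(p-1)})$. Its fixed point solves \eqref{prof} on $[0,y_0]$, with $j=V^{p-1}$ and $V>0$ for $y>0$.

\emph{Step 2: intermediate $y$.} Note that $G'=y^\gamma(y^{1-\gamma}V)'$. For $y\ge y_0$ continue $V$ as $\eta y^{\gamma-1}$, where $\eta=y_0^{1-\gamma}V(y_0)$. Then $G\equiv G(y_0)$, and the equation in \eqref{prof} gives
\[
j=j_1(y):=\frac{G(y_0)}Ny+c_1y^{1-N},\qquad c_1=O(y_0^{N+1}).
\]
For small $y_0$ the function $j_1$ increases on $[y_0,\infty)$, while $V$ decreases. So $j_1\ge V^{p-1}$.

\emph{Step 3: large $y$.} Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $y\ge R$, with $R$ large, redefine
\begin{gather*}
j=\chi(y/R)j_1+(1-\chi(y/R))R(y/R)^{-\nu},\qquad G=y^{1-N}(y^{N-1}j)',\\
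V=y^{\gamma-1}\Big(\eta+\int_R^ys^{-\gamma}G'(s)\,ds\Big),\qquad U=U(R)+\int_R^yV .
\end{gather*}
The identity $G=yV-\gamma U$ persists, since both sides agree at $R$ and have the same derivative. For $y\ge R$, with $c,C$ independent of $R$,
\[
j\ge cR^{1+\nu}y^{-\nu},\qquad|j^{(i)}|\le CR^{1+\nu}y^{-\nu-i}\quad(i=0,1,2).
\]
Hence $\int_R^\infty s^{-\gamma}|G'|\,ds\le CR^{-\gamma}$. For large $R$ we get $\frac\eta2\le y^{1-\gamma}V\le2\eta$, and therefore $j\ge V^{p-1}$. Fix such an $R$.

\emph{Step 4: the solution.} Put $B=(j-V^{p-1})V^{1-q}$ for $y\ge y_0$, and $B=0$ for $y\le y_0$. This function is locally Lipschitz, $0\le B\le Cy^\kappa$ and $|B'|\le Cy^{\kappa-1}$. With $\theta=(m(T-t))^{1/m}$ define
\[
u=\theta^\gamma\big(U(|x|/\theta)-U(1/\theta)\big),\qquad b=\theta^\kappa B(|x|/\theta),\qquad f=-\theta^{-\nu-1}G(1/\theta).
\]
At $y=|x|/\theta$ we have
\[
|\nabla u|=\theta^{\gamma-1}V,\qquad\F(z,\nabla u)\nabla u=\theta^{-\nu}j\,\frac x{|x|},\qquad u_t=\theta^{-\nu-1}G+f .
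\]
By \eqref{prof}, $u$ solves the equation. It vanishes for $|x|=1$ and is Lipschitz at $t=0$. The source is bounded, since $G$ is a multiple of $y^{-\nu-1}$ for $y\ge2R$. The energy is finite, since $\F|\nabla u|^2\le C\theta^{-(1-\gamma)p}$ and $(1-\gamma)p<m$. The gradient is dominated by $C|x|^{\gamma-1}$ and converges pointwise as $t\to T$, so $u\in C(\overline Q_T)$. Thus $u$ is a weak solution.

Next, $0\le b\le C|x|^\kappa$ and $|\nabla b|\le C|x|^{\kappa-1}\mathbf 1_{\{y_0\theta\le|x|\}}$. For fixed $x$ the indicator is nonzero during a time at most $C|x|^m$. For $d<\infty$ this gives
\[
\int_{Q_T}|\nabla b|^ddz\le C\int_{|x|<1}|x|^{(\kappa-1)d+m}dx<\infty .
\]
For $d=\infty$ we have $\kappa>1$, and $\nabla b$ is bounded. Finally, $|\nabla u|\ge\frac\eta2|x|^{\gamma-1}$ for $y_0\theta\le|x|<1$. Since $(1-\gamma)r>N$, $\|\nabla u(t)\|_r\to\infty$ as $t\to T$.

\subsection{Case II: $r\le N$. Norm inflation}
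The idea is to let a strong $q$-phase flatten the solution on both sides of a thin layer. For small $\eta>0$ put $S=(0,1)^{N-1}$ and
\[
D_+=(\eta,1+\eta)\times S,\qquad D_-=(-1-\eta,-\eta)\times S,\qquad D_0=(-\eta,\eta)\times S .
\]
Fix $U_0\in C_c^\infty((\frac14,1)\times S)$ with $\int U_0\,dx=1$. Take smooth functions $B_0,\zeta_\pm$ with values in $[0,1]$ as follows. The function $B_0$ equals $1$ on $D_+\cup D_-$ and is supported in the $\frac\eta3$-neighbourhood of this set. The function $\zeta_\pm$ equals $1$ on the $\frac\eta3$-neighbourhood of $D_\pm$ and is supported in its $\frac{2\eta}3$-neighbourhood. Then $B_0\nabla\zeta_\pm=0$.

In any bounded domain containing these supports, let $U$ solve
\[
U_t=\dv\big(|\nabla U|^{p-2}\nabla U+(1+KB_0)|\nabla U|^{q-2}\nabla U\big),\qquad0<t<1,
\]
with zero boundary values and initial datum $U_0$. This is a monotone problem with standard $q$-growth. Its unique solution satisfies the energy identity, so
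\begin{equation}\label{en}
\sup_t\|U\|_2^2+\int_0^1\!\!\int\big(|\nabla U|^p+(1+KB_0)|\nabla U|^q\big)dx\,dt\le C,
\end{equation}
with $C$ independent of $\eta$, $K$ and the domain. Testing with $\zeta_\pm$ and using \eqref{en}, we find
\[
\Big|\int(U(t)-U_0)\zeta_\pm\,dx\Big|\le C_\eta\big(t^{1/p}+t^{1/q}\big),\qquad\Big|\int U\zeta_\pm\,dx-\int_{D_\pm}U\,dx\Big|\le C\eta^{1/2}.
\]
So for small $\eta$ there is $t_\eta>0$, independent of $K$ and the domain, such that
\[
\frac12\le\int_{D_+}U\,dx-\int_{D_-}U\,dx\le\int_{D_-\cup D_0\cup D_+}|\nabla U|\,dx\qquad\text{for a.e. }t<t_\eta .
\]
By \eqref{en}, for large $K=K(\eta)$ we have $\int_{D_+\cup D_-}|\nabla U|\,dx\le\frac14$ on a subset of $(0,t_\eta)$ of positive measure. At those times $\int_{D_0}|\nabla U|\,dx\ge\frac14$, and hence
\begin{equation}\label{infl}
\|\nabla U(t)\|_r\ge\tfrac14(2\eta)^{\frac1r-1}.
\end{equation}

Assume that $0\in\Omega$, and let $\chi$ be the cut-off from Step 3. For $\lambda,\rho>0$ put $\Lambda=\lambda\rho^{-N/r}$, $\tau=\rho^2\Lambda^{2-p}$ and
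\[
u_0=\Lambda\rho\,U_0(x/\rho),\qquad b=\Lambda^{p-q}\big(1+KB_0(x/\rho)\chi(t/\tau)\big).
\]
Since $2r>N(2-p)$, $\tau\to0$ as $\rho\to0$. For $t<\tau$ the solution of \eqref{main} with $f=0$ is $u=\Lambda\rho\,U(x/\rho,t/\tau)$, where $U$ is the solution above in $\Omega/\rho$. Thus
\[
\|\nabla u_0\|_r=\lambda\|\nabla U_0\|_r,\qquad\|\nabla u(t)\|_r=\lambda\|\nabla U(t/\tau)\|_r .
\]
Choose $\lambda$ so that $\|\nabla u_0\|_r\le\delta/2$. Then choose $\eta$ so that $\lambda$ times the right-hand side of \eqref{infl} exceeds $\delta^{-1}$, and take $K=K(\eta)$. Finally let $\rho\to0$. Then $\|b\|_\infty\to0$ and
\[
\|\nabla b\|_d\le C\Lambda^{p-q}\rho^{\frac Nd-1}\tau^{\frac1d}=C'\rho^{\frac Nr(q-p-\Gamma_{r/N})}\to0 .
\]
If $p\ge2$, then $\tau\le\rho$ for small $\rho$, and we may use $\chi(t/\rho)$ in place of $\chi(t/\tau)$. In that case
\[
\|\nabla b\|_d+\|b_t\|_d\le C\rho^{\frac Nr(q-p)-1+\frac{N+1}d},
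\]
which tends to zero if $q-p>\frac rN\big(1-\frac{N+1}d\big)$. \qed

\end{document}
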